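\documentclass[aps,prd,preprint,eqsecnum,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\CP}{${\cal CP}$}
\newcommand{\A}{{\bf A}}
\newcommand{\Bf}{{\bf B}}
\newcommand{\Eff}{{\cal E}}

\begin{document}

\title{Local Electroweak Baryogenesis at Thin Walls and the Sphaleron Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the baryon asymmetry produced at a thin bubble wall by the \CP\
violating operator ${\rm Tr}(\Phi^\dagger\Phi){\rm Tr}(F\tilde F)$. The
existing estimate, due to Lue, Rajagopal and Trodden, is of order $\alpha_W^3$
and contains an undetermined factor $f$, argued to be less than one and
independent of the damping of the gauge field. In the leading-logarithm
effective theory of the hot plasma, we show that the wall displaces the gauge
field along a solution of the self-duality equation, by an amount inversely
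proportional to the conductivity. This gives $f=6\pi\kappa\Eff$, where
$\kappa(\alpha_WT)^4$ is the measured sphaleron rate and the efficiency $\Eff$
is an explicit correlator of the \CP\ conserving theory. The formula holds for
any dynamics behind the wall. If only magnetic-scale modes change the winding,
as the earlier estimate also assumes, the asymmetry is at most of order
$\alpha_W^4\ln(1/\alpha_W)$. We then solve, with damping, the one-coordinate
model on which that estimate rests, and prove the sharp bound $0<\Eff\le1.80$
for monotonic walls of any duration. In this model a thin wall nevertheless
gives $f>1$ at the physical coupling, and the two faces of a sharp-edged defect
do not cancel. We do not determine the numerical value of $\Eff$ in the full
field theory.
\end{abstract}

\maketitle

\section{Introduction}

The universe contains more baryons than antibaryons, with a baryon to entropy
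ratio $n_B/s\simeq8.7\times10^{-11}$. A dynamical explanation needs baryon
number violation, ${\cal C}$ and \CP\ violation, and a loss of thermal
equilibrium \cite{Sakharov}. At the electroweak scale the first of these is
supplied by the anomaly \cite{KRS}, which creates three baryons for each unit
change of the Chern-Simons number $N_{CS}$. In the high temperature phase
$N_{CS}$ diffuses, and we write its diffusion constant per unit volume as
\be
\Gamma=\lim_{t\to\infty}\frac{\langle[N_{CS}(t)-N_{CS}(0)]^2\rangle}{Vt}
=\kappa(\alpha_WT)^4\ .
\label{kappa}
\ee
If the phase transition is first order, equilibrium is lost at the bubble
walls. We take the transition to be strong enough that an asymmetry left
behind a wall survives.

For \CP\ violation we use the operator introduced by Dine {\it et al.}
\cite{DHSS},
\be
{\cal O}=\frac{b}{M^2}\,\phi^2\,{\rm Tr}(F_{\mu\nu}\tilde F^{\mu\nu})\ ,
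\qquad \phi^2={\rm Tr}(\Phi^\dagger\Phi)\ ,
\label{op}
\ee
where $\phi=v=247$ GeV in the vacuum. It is a field dependent vacuum angle,
which changes across the wall by
\be
\Delta\theta=\frac{4\pi}{\alpha_W}\frac{b\,\Delta\phi^2}{M^2}\ .
\label{dtheta}
\ee
We study local baryogenesis, in which ${\cal O}$ acts directly on the fields
which violate baryon number, and leave charge transport aside.

For a wall which passes slowly, $\dot\theta$ is a chemical potential and
\be
n_B=\frac{3}{2T}\int\Gamma(\phi)\,d\theta\ ,
\label{adiabatic}
\ee
with $\Gamma(\phi)$ the equilibrium rate at the local value of $\phi$
\cite{DHSS}. The opposite case of a thin, fast wall was examined by Lue,
Rajagopal and Trodden (LRT) \cite{LRT}. They found that the unwinding picture
of Turok and Zadrozny \cite{TZ} gives no estimate, because the surfaces which
separate different outcomes are intricate and \CP\ violation does not move
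them in a single direction. By reducing each cell of size
$\xi=(\alpha_WT)^{-1}$ to one coordinate, whose velocity is changed by the
wall, they obtained
\be
n_B=f\,(\alpha_WT)^3\,\frac{b\,\Delta\phi^2}{M^2}\ .
\label{LRT}
\ee
They argued that the unknown factor $f$ does not depend on the time taken to
cross the barrier between vacua, and that it is very probably less than one.

As far as we know, no controlled expression has replaced (\ref{LRT}). Moore and
Turok \cite{MT} imposed a chemical potential inside a wall in a classical
lattice simulation. For their wall they limited its effect to about a tenth of
the effect in the high temperature phase. Later simulations have followed the
winding through a wall \cite{MST} and have included ${\cal O}$ in cold quenches
\cite{TS}. Analytic estimates still use formulas of the type (\ref{adiabatic}),
both for rapid processes \cite{GGKS,Kitajima} and for walls, where it is noted
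that they may fail if the wall is thin \cite{VY}. A study of non-adiabatic
biasing has been announced \cite{talk}; we have not been able to compare with
its results.

Our starting point is that the relevant gauge fields are overdamped
\cite{ASY,Bodeker}, so that a change in their velocity is quickly forgotten. In
Section II we collect the properties of the plasma which we need, and write
$\Gamma$ as a flux in configuration space. In Section III we find the lasting
displacement caused by the wall and write the asymmetry as a flux of the same
kind, keeping all the degrees of freedom. This gives our main results,
(\ref{main}) and (\ref{eff}), and shows that (\ref{LRT}) with constant $f$ has
the wrong dependence on the coupling. In Section IV we return to the
one-coordinate model, where the asymmetry can be bounded for walls of any
duration and evaluated for fast ones. Section V compares the result with the
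limit on the electron electric dipole moment.

\section{Relevant Properties of the Hot Electroweak Plasma}

We ignore hypercharge, use $A_0=0$ gauge, and work in a large volume $V$ with an
ultraviolet regulator understood. We write
$({\bf a},{\bf b})=\int d^3x\,a^a_ib^a_i$ and $\partial=\delta/\delta\A$. The
gradient of the Chern-Simons number is the magnetic field,
\be
\partial N_{CS}=c\,\Bf\ ,\qquad c=\frac{g^2}{8\pi^2}\ .
\label{gradcs}
\ee
Thus $\Bf$ is a vector field on configuration space. Its divergence there
vanishes,
\be
(\partial,\Bf)=0\ ,
\label{divB}
\ee
because $\delta B_i=\epsilon_{ijk}D_j\,\delta A_k$ has no trace on $i,k$.

\subsection{Overdamped Gauge Fields}

To leading order in $1/\ln(1/g)$, gauge fields of wavelength of order $\xi$
obey B\"odeker's equation \cite{Bodeker,ASY2}
\be
\sigma\dot\A=-\partial H+\boldsymbol\zeta\ ,\qquad
\langle\zeta^a_i(x)\zeta^b_j(y)\rangle
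=2\sigma T\,\delta^{ab}\delta_{ij}\,\delta^4(x-y)\ .
\label{bodeker}
\ee
Here $H$ is the energy of the long wavelength fields. The conductivity is
$\sigma=\omega_p^2/\gamma\sim T/\ln(1/g)$, where $\omega_p\sim gT$ is the plasma
frequency and $\gamma\sim g^2T\ln(1/g)$ is the relaxation rate of the $SU(2)$
current. The equation applies over distances and times longer than $1/\gamma$.
In the high temperature phase the Higgs field equilibrates much faster than
$\A$ \cite{Moore}. We integrate it out and call the resulting energy $H_0[\A]$.
Averages of functionals of $\A$ are taken with the weight $e^{-H_0/T}$.

In this phase a configuration of size $\xi$ changes in a time
$t_s=\sigma\xi^2$. In the broken phase it relaxes in a time
$t_W=\sigma/m_W^2$. Since $\sigma$ only sets the unit of time in
(\ref{bodeker}), $\sigma\Gamma$ is independent of $\sigma$, and
\be
\kappa\sim\frac{1}{\sigma\xi}\sim\alpha_W\ln\frac{1}{\alpha_W}\ .
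\label{kappascale}
\ee
For the standard model plasma, with $\sigma\simeq0.92\,T$, a lattice
calculation gives $\Gamma=(6.23\pm0.05)\times10^{-7}T^4\simeq13.9\,\alpha_W^5T^4$
\cite{AR}. Hence $\kappa\simeq0.47$.

\subsection{The \CP\ Violating Current}

Let $\varepsilon=2b\phi^2/M^2=c\,\theta$. We fix the sign convention for
$\tilde F$ so that ${\cal O}=-\varepsilon\,\dot\A^a\cdot\Bf^a$. Its variation
with respect to $\A$ is
$\partial_t(\varepsilon\Bf)-{\bf D}\times(\varepsilon\dot\A)$. Using
$\dot\Bf={\bf D}\times\dot\A$, we find that Amp\`ere's law, and hence the right
hand side of (\ref{bodeker}), acquires the current
\be
{\bf J}=\dot\varepsilon\,\Bf-\nabla\varepsilon\times\dot\A\ .
\label{current}
\ee
The first term is familiar from work on a uniform chemical potential
\cite{MooreMu,AY}.

\subsection{The Sphaleron Rate as a Flux}

We now rewrite $\Gamma$ using a standard construction from the theory of
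reversible diffusions \cite{LJ,KV}. The generator of (\ref{bodeker}) is
${\cal L}=\sigma^{-1}[T(\partial,\partial)-(\partial H_0,\partial)]$.
Integration by parts gives
\be
\langle F\,{\cal L}G\rangle=-\frac{T}{\sigma}\langle(\partial F,\partial G)\rangle\ ,
\label{parts}
\ee
provided that $F$ is invariant under all gauge transformations, large ones
included, and that $G$ changes under them at most by a constant. From
(\ref{gradcs}) and (\ref{divB}),
\be
{\cal L}N_{CS}=-\frac{c}{\sigma}X\ ,\qquad X\equiv(\Bf,\partial H_0)\ .
\label{Xdef}
\ee
In the pure gauge theory $X=\int d^3x\,\Bf\cdot{\bf D}\times\Bf$. It is odd
under parity, so $\langle X\rangle=0$.

Let $h_0[\A]$ be the mean late time value of $N_{CS}$ for a field which starts
at $\A$ and stays in the high temperature phase:
\be
h_0=N_{CS}+Q_0\ ,\qquad Q_0=-\frac{c}{\sigma}\int_0^\infty dt\,e^{t{\cal L}}X\ .
\ee
Then $Q_0$ is gauge invariant and ${\cal L}h_0=0$. The variance of the change in
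$Q_0$ stays bounded in time, so $h_0$ and $N_{CS}$ have the same diffusion
constant. Because $h_0$ has no drift, it changes only through the noise, and
\be
\Gamma V=\frac{2T}{\sigma}\langle(\partial h_0,\partial h_0)\rangle\ .
\ee
Setting $F=Q_0$ and $G=h_0$ in (\ref{parts}) shows that
$\langle(\partial Q_0,\partial h_0)\rangle=0$. We may therefore replace one
factor of $\partial h_0$ by $c\Bf$, with the result
\be
\langle(\Bf,\partial h_0)\rangle=\frac{\sigma\Gamma V}{2cT}\ .
\label{sumrule}
\ee
This is the known relation between diffusion and the response to a chemical
potential \cite{KS,MooreMu}, in a form which we can compare with a sudden
process.

\section{Local Baryogenesis Through Displacement}

We work to first order in $b$. As in the derivation of (\ref{LRT}), we isolate
the effect of the wall by replacing $\phi^2$ in ${\cal O}$ with the wall
profile. The \CP\ conserving dynamics of the gauge and Higgs fields is left
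intact.

Let the wall reach the point ${\bf x}$ at time $t_0({\bf x})$, so that
$\varepsilon$ depends only on $u=t-t_0({\bf x})$. It has speed $v_w$ and takes a
time $t_w$ to pass a point, so its thickness is $L=v_wt_w$. Define
$\tilde\A({\bf x},u)=\A({\bf x},u+t_0({\bf x}))$. The magnetic field computed
from $\tilde\A$ at fixed $u$ is
\be
\tilde\Bf=\Bf+\nabla t_0\times\dot\A\ .
\ee
Since $\nabla\varepsilon=-\dot\varepsilon\,\nabla t_0$, the two terms of
(\ref{current}) combine into ${\bf J}=\dot\varepsilon\,\tilde\Bf$, and
\be
\sigma\,\frac{\partial\tilde\A}{\partial u}
=\frac{d\varepsilon}{du}\,\tilde\Bf-\partial H+\boldsymbol\zeta\ .
\label{retarded}
\ee
Also $\dot\A^a\cdot\Bf^a=\dot\A^a\cdot\tilde\Bf^a$, so the anomaly integrated
between two values of $u$ is the change in $N_{CS}[\tilde\A]$. In these
variables the \CP\ violating force of a moving wall is exactly that of a
spatially uniform one. From now on we drop the tildes.

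We call the wall thin if $t_w$ is short compared with $t_s$, with $t_W$, and
with the time, at least $\xi$, which the orientation of the Higgs field needs to
rearrange itself across a cell. We also require $\sigma v_wL\gg1$, and therefore
$\sigma v_w\xi\gg1$. These conditions have two consequences.

First, the gauge field diffuses with diffusion constant $1/\sigma$, so the wall
disturbs it only within a distance $1/(\sigma v_w)\ll\xi$ ahead. The wall also
crosses a cell in a time $\xi/v_w\ll t_s$. The long wavelength field which it
meets is therefore distributed with the equilibrium weight $e^{-H_0/T}$. We do
not need the crossing time to be short compared with the time scales behind the
wall. This removes an objection which LRT raised against their own impulse
approximation.

Second, the last two terms of (\ref{retarded}) have no time to act while the wall
passes. Their relative effect on the displacement caused by the first term is of
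order $t_w/t_W$ from the Higgs current, and of order $t_w/t_s$ and
$t_w/(\sigma L^2)=1/(\sigma v_wL)$ from the magnetic force. Without them, and
with $\tau=\varepsilon/\sigma$, the equation is
\be
\frac{\partial\A}{\partial\tau}=\Bf[\A]\ .
\label{selfdual}
\ee
This is the gradient flow of $N_{CS}$, which is well known to be the Euclidean
self-duality equation \cite{Floer}. Whatever its profile, the wall advances
every configuration along this flow by the same Euclidean time. To first order
in $b$,
\be
\A\to\A+\eta\,\Bf\ ,\qquad
\eta=\frac{\Delta\varepsilon}{\sigma}=\frac{2b\,\Delta\phi^2}{\sigma M^2}\ .
\label{shift}
\ee

Our use of (\ref{bodeker}) requires $L\gg1/\gamma$, and at weak coupling the
range $1/\gamma\ll L\ll\xi$ is only logarithmically wide. However,
(\ref{shift}) also holds for a uniform impulse of arbitrarily short duration,
which is the idealization used by LRT. To see this, restore the inertia of the
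field and the relaxation of the plasma current ${\bf j}$. For wavelengths long
compared with $1/\gamma$, and for $\gamma t_W\gg1$, the perturbation obeys
\be
\delta\ddot\A=\delta{\bf j}+\dot\varepsilon\,\Bf\ ,\qquad
\partial_t\,\delta{\bf j}+\gamma\,\delta{\bf j}=-\omega_p^2\,\delta\dot\A\ .
\ee
A jump in $\varepsilon$ gives the velocity kick
$\delta\dot\A=\Delta\varepsilon\,\Bf$ found by LRT. It starts a plasma
oscillation, which dies away in a time of order $1/\gamma$. Integrating both
equations over this transient gives
$\int dt\,\delta{\bf j}=-\Delta\varepsilon\,\Bf$ and
$\gamma\int dt\,\delta{\bf j}=-\omega_p^2\,\delta\A$, which is (\ref{shift})
again. An undamped field would keep its extra velocity for a time of order
$\xi$ and would move farther by a factor $\sigma\xi$.

We now count the baryons. Let $h[\A]$ be the mean value of $N_{CS}$ long after
the transition, when the wall leaves behind it the gauge field
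$\A$.\footnote{If the outcome also depends on the Higgs fluctuations ahead of the
wall, read $h[\A,\Phi]$ and $H_0[\A,\Phi]$ throughout, with $\Phi$ obeying its
own Langevin equation in Section II. The Higgs field is not displaced by
(\ref{shift}) and does not appear in $N_{CS}$, so (\ref{sumrule}) and the
formulas below are unchanged.} This functional belongs to the theory with
$b=0$. It includes the growth of the condensate, every zero of the Higgs field
and every later recrossing of a barrier. We use only two of its properties. The
difference
\be
Q=h-N_{CS}
\ee
is invariant under all gauge transformations, since it is the mean of a
spacetime integral of ${\rm Tr}F\tilde F$. It is also odd under reflection in a
plane containing the normal to the wall, so $\langle Q\rangle=0$.

Let $N$ be the total change in $N_{CS}$ from the arrival of the wall onwards.
Its mean is
\be
\langle N\rangle=\langle h[\A+\eta\Bf]-N_{CS}[\A]\rangle
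=\eta\,\langle(\Bf,\partial h)\rangle\ .
\label{flux}
\ee
If the evolution behind the wall is deterministic, $h$ is an integer which jumps
across critical surfaces like those considered by LRT. Then (\ref{flux}) is the
flux of probability carried through these surfaces by the displacement, weighted
by the jumps. The flux may have different signs on different parts of a surface.
We do not have to locate the surfaces, because $Q$ is gauge invariant and we can
move the derivative onto the Boltzmann weight. Using (\ref{gradcs}),
(\ref{divB}) and (\ref{Xdef}),
\be
\langle N\rangle=\eta\left[c\,\langle(\Bf,\Bf)\rangle
+\frac1T\langle QX\rangle\right]\ .
\label{static}
\ee
Each term in (\ref{static}) grows with the ultraviolet cutoff. Short wavelength
modes which merely relax without changing the winding leave $h$ constant,
however, and (\ref{flux}) shows that their contributions cancel in the sum.

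The same integration by parts applies to $h_0$, for which the answer is
(\ref{sumrule}). We subtract the two results and use $\eta\sigma/c=\Delta\theta$
and $n_B=3\langle N\rangle/V$. This gives
\be
n_B=\frac{3\,\Gamma\,\Delta\theta}{2T}\,\Eff\ ,\qquad\hbox{that is,}\qquad
f=6\pi\kappa\,\Eff\simeq9\,\Eff\ ,
\label{main}
\ee
where the efficiency of the wall is
\be
\Eff=\frac{\langle(\Bf,\partial h)\rangle}{\langle(\Bf,\partial h_0)\rangle}
=1+\frac{2c}{\sigma\Gamma V}\,\big\langle(h-h_0)\,X\big\rangle\ .
\label{eff}
\ee
Here $\Gamma$ is the rate in the high temperature phase and $\Delta\theta$ is the
whole change across the wall. If the change in $\theta$ were followed by many
times $t_s$ of undisturbed evolution before the transitions stopped, we would
have $h=h_0$ and $\Eff=1$, however sudden the change. A real wall alters the fate
of some configurations. Equation (\ref{eff}) says that this matters only through
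the correlation of the alteration with one static quantity, $X$.

We can now bound the size of the effect without knowing $h$. At $b=0$, $Q$ is the
mean of $N$ at fixed $\A$, so $\langle Q^2\rangle\le\langle N^2\rangle_{b=0}$.
The Cauchy-Schwarz inequality applied to (\ref{static}) gives
\be
|f|\le\frac{6\,\xi^3}{\sigma V}\left[c\,\langle(\Bf,\Bf)\rangle
+\frac1T\sqrt{\langle X^2\rangle\,\langle N^2\rangle_{b=0}}\,\right]\ .
\label{CS}
\ee
The dynamics enters the bracket only through the variance of $N$. At fixed
cutoff, no evolution behind the wall which keeps this variance bounded can give
an $f$ which survives as $\sigma\to\infty$. Since the barrier crossing time is
proportional to $\sigma$, $f$ does depend on that time. LRT are right that the
fraction of configurations near the crest of the barrier is independent of the
damping. The distance by which the wall moves them is not.

To turn (\ref{CS}) into a power of the coupling we adopt the premise on which
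(\ref{LRT}) itself is based. This is that only modes of wavelength of order $\xi$
change the winding, by about one unit per cell, so that the cutoff may be taken
to be a fixed multiple of $1/\xi$. Each mode then carries a magnetic energy of
order $T$, and
\be
c\,\langle(\Bf,\Bf)\rangle\sim\frac{V}{\xi^4}\ ,\qquad
\frac{\langle X^2\rangle}{T^2}\sim\frac{V}{\xi^5}\ ,\qquad
\langle N^2\rangle_{b=0}\lesssim\frac{V}{\xi^3}\ .
\ee
Thus $|f|\lesssim1/(\sigma\xi)$. By (\ref{kappascale}), $\Eff$ stays bounded at
weak coupling, and
\be
\frac{|n_B|}{T^3}\lesssim\alpha_W^4\,\ln\frac{1}{\alpha_W}\ 
\frac{|b|\,\Delta\phi^2}{M^2}\ .
\label{scaling}
\ee
This is stronger than (\ref{LRT}) with $f\lesssim1$ by a factor
$\alpha_W\ln(1/\alpha_W)$. The statement is parametric. The coefficient in
$6\pi\kappa\simeq260\,\alpha_W$ is large, so that at the physical coupling $f<1$
requires $\Eff\lesssim0.1$. It is therefore important to have a case in which
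$\Eff$ can be calculated.

\section{Pushing Configurations Along the Instanton Path}

We now restrict the field in each cell to the path which an instanton follows in
Euclidean time. This is the model of Dine {\it et al.} \cite{DHSS} from which
LRT began. We add the damping, and we keep the whole path rather than expanding
about the crest. The restriction is uncontrolled, and the results of this section
are statements about the model. It does treat the action of the wall faithfully,
since by (\ref{selfdual}) the displacement is tangent to the path.

Measure the Euclidean time $\tau$ in units of the instanton size $\rho$.
Integrating the topological charge density $(6/\pi^2)(1+r^2+\tau^2)^{-4}$ over
space gives
\be
\frac{dN_{CS}}{d\tau}=\frac34\,(1+\tau^2)^{-5/2}\ .
\ee
By (\ref{gradcs}) and (\ref{selfdual}), the squared line element $(d\A,d\A)$ is
proportional to $(1+\tau^2)^{-5/2}d\tau^2$. The path has a finite length $\ell$.
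Let $x$ be the distance along it divided by $\ell$, continued so that the vacua
lie at the integers. Then
\be
w(x)\equiv\frac{dN_{CS}}{dx}=w_*(1+\tau^2)^{-5/4}\ ,\qquad
w_*=\frac34\int_{-\infty}^\infty\frac{d\tau}{(1+\tau^2)^{5/4}}=1.797\ldots\ ,
\ee
for every $\rho$. Projecting (\ref{retarded}) onto the path, and writing $t$ for
$u$, we obtain
\be
\dot x=-D\,U_t'(x)+\frac{D\dot\theta}{T}\,w(x)+\sqrt{2D}\,\nu(t)\ ,
\qquad D=\frac{T}{\sigma\ell^2}\ ,
\label{oned}
\ee
where $\nu$ is unit white noise and $TU_t(x)$ is the energy along the path.

The function $U_t$ is even and has period one, and we set $U_t(0)=0$. It changes
from $U_0$ before the wall to $U_1$ after it. We allow the wall any duration, and
assume only that it is monotonic:
\be
\dot\theta\ge0\ ,\qquad U_0'\ge0\ \hbox{ and }\ \dot U_t'\ge0
\quad\hbox{for }0\le x\le\tfrac12\ .
\label{monotone}
\ee
In words, the barrier has a single crest and the growing condensate makes it
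steeper.

At $b=0$, let $p_t(x)$ be the distribution of $x$ modulo one, and let $h_t(x)$ be
the mean final value of $N_{CS}$ given the position at time $t$. They satisfy
\be
\dot p=D\,(p'+U_t'p)'\ ,\qquad \dot h+D\,(h''-U_t'h')=0\ .
\label{fb}
\ee
Reflection symmetry gives $h_t(0)=0$ and $h_t(\frac12)=\frac12$. With
$Z_\pm=\int_0^1e^{\pm U_0}dx$, the limits at early times are $p_0=e^{-U_0}/Z_-$
and $h_0'=e^{U_0}/Z_+$. After the wall, $h_t'=e^{U_1}/\int_0^1e^{U_1}dx$.

When $b\ne0$, the mean of $h_t(x(t))$ changes only through the second term of
(\ref{oned}). To first order,
$\langle N\rangle=(D/T)\int d\theta\int_0^1dx\,p_t\,w\,h_t'$. Before the wall
arrives, the cell contributes $2D\int_0^1p_0h_0'^2dx=2D/(Z_+Z_-)$ to $\Gamma V$
\cite{LJ}. Defining $\Eff$ by (\ref{main}), we therefore have
\be
\Eff=Z_+Z_-\int\frac{d\theta}{\Delta\theta}\int_0^1dx\,p_t\,w\,h_t'\ .
\label{effoned}
\ee

We bound this by applying the maximum principle twice on $0\le x\le\frac12$.
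Note first that $h_t'>0$, since the final $h$ is increasing and two solutions of
(\ref{oned}) with the same noise never cross. The function $m=\dot h$ obeys
\be
\dot m+D\,(m''-U_t'm')=D\,\dot U_t'\,h_t'\ge0\ .
\ee
It vanishes at both ends of the interval and after the wall. Solving backwards in
time, we conclude that $m\le0$. Together with (\ref{fb}) and (\ref{monotone}),
this gives
\be
h_t\le h_0\ ,\qquad h_t''=U_t'h_t'-m/D\ge0\ .
\ee
Next let $G=\int_0^x(p_t-p_0)\,dx$. By symmetry there is no probability current
at $x=0$ or $x=\frac12$, so $G$ vanishes at both ends. It also vanishes before
the wall, and it obeys
\be
\dot G-D\,(G''+U_t'G')=D\,(U_t'-U_0')\,p_0\ge0\ .
\ee
Hence $G\ge0$. Integrating by parts and using $p_0'=-U_0'p_0$, we find
\be
\int_0^{1/2}(p_th_t'-p_0h_0')\,dx
=-\int_0^{1/2}G\,h_t''\,dx+\int_0^{1/2}U_0'\,p_0\,(h_t-h_0)\,dx\le0\ .
\ee
The other half of the period contributes equally, and $p_0h_0'=1/(Z_+Z_-)$.
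Since $0<w\le w_*$ between the vacua, (\ref{effoned}) gives
\be
0<\Eff\le w_*<1.80\ ,\qquad\hbox{and so}\qquad 0<f\lesssim16\ .
\label{bound}
\ee
This holds for every monotonic wall, thin, thick or intermediate, and for all
barrier heights. It holds for any mixture of instanton sizes as well, because the
total efficiency is the average over cells weighted by their contributions to
$\Gamma$.

For a thin wall, $p_t$ still equals $p_0$ while $\theta$ changes, and $h_t$ already
has its final form. Then
\be
\Eff=Z_+\,\frac{\int_0^1w\,e^{U_1-U_0}\,dx}{\int_0^1e^{U_1}\,dx}
\ \longrightarrow\ \Eff_\infty=w_*Z_+e^{-y}\ ,\qquad y=U_0(\tfrac12)\ ,
\label{thin}
\ee
where the limit is that of a high final barrier, for which $e^{U_1}$ is
concentrated at the crest. If $U_1=U_0$ we recover $\Eff=1$. As $y\to0$ we have
$\Eff_\infty\to w_*$, so the bound (\ref{bound}) cannot be improved.

If $TU_0$ is the magnetic energy, then $U_0=y\,(1+\tau^2)^{-5/2}$ with
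$y=3\pi\xi/4\rho$. Using $(1+\tau^2)^{-5/4}\ge e^{-5\tau^2/4}$ and
$1-(1+\tau^2)^{-5/2}\le5\tau^2/2$, we obtain
\be
\Eff_\infty=\frac34\int_{-\infty}^\infty\frac{d\tau}{(1+\tau^2)^{5/4}}\,
e^{-y[1-(1+\tau^2)^{-5/2}]}\ \ge\ \frac32\sqrt{\frac{\pi}{5(1+2y)}}\ .
\ee
With the measured $\kappa$, this gives $f>1$ for all $y<50$. Barriers in the high
temperature phase are far lower than $50\,T$. Thus $f<1$ fails for a thin wall at
the physical coupling, in the model from which it was inferred.

The model also tells us how thin the wall must be. Take
$U_t=U_0+z^2(t)\,U_b$ and $\theta=z^2\Delta\theta$, where
$z=\frac12[1+\tanh(t/t_w)]$ is the condensate in units of its final value. Let
$\lambda=-DU_b''(\frac12)$ be the rate at which configurations leave the crest in
the broken phase. We send $U_b\to\infty$ with $a=\lambda t_w/2$ fixed. The noise
and $U_0$ are then negligible while the wall passes, $h_t'$ is a delta function at
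the crest, and (\ref{fb}) reduces there to $\dot p=-\lambda z^2p$. Since
$\dot z=2z(1-z)/t_w$, the solution is
$p_t(\frac12)=p_0(\frac12)\,e^{az}(1-z)^a$, and
\be
\frac{\Eff}{\Eff_\infty}=2\int_0^1dz\,z\,e^{az}(1-z)^a\ \longrightarrow\
\begin{cases}1\ ,&\lambda t_w\ll1\ ,\\ 4/(\lambda t_w)\ ,&\lambda t_w\gg1\ .\end{cases}
\label{crossover}
\ee
For $\lambda t_w\ll1$ the whole change in $\phi^2$ counts, as LRT argued. For
slower walls the crest empties first and only the early part of the change counts,
much as Dine {\it et al.} proposed. An efficiency below a tenth for a wall of
finite duration, as in Ref.~\cite{MT}, is therefore compatible with
$\Eff_\infty\sim1$.

Finally, consider a moving defect with a symmetric core and thin edges. Let the
core be wide enough for each cell to equilibrate inside it. In the usual treatment
of local baryogenesis, the leading face makes as many antibaryons as the trailing
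face makes baryons, and a net asymmetry remains only because some antibaryons decay
in the core \cite{defects}. Here the trailing face has the efficiency (\ref{thin}).
At the leading face $p\propto e^{-U_1}$ and $h=h_0$, so that, with the same
normalization,
\be
\Eff_{\rm lead}=Z_-\,\frac{\int_0^1w\,e^{U_0-U_1}\,dx}{\int_0^1e^{-U_1}\,dx}
\ \longrightarrow\ Z_-\,w(0)=0\ .
\ee
Fields which enter from the broken phase lie near a vacuum, where $\Bf$ and the
displacement (\ref{shift}) vanish. The two faces do not cancel, and the defect
produces as many baryons per unit volume swept as a bubble wall does. The
mechanism resembles that of a flashing ratchet \cite{Reimann}.

\section{Concluding Remarks}

We have replaced the undetermined factor in the thin wall estimate of LRT by
$f=6\pi\kappa\Eff$, with $\Eff$ given by (\ref{eff}). The derivation uses the
leading-logarithm effective theory, first order in $b$, and the thin wall
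conditions of Section III. It needs no reduction to one coordinate and no knowledge
of the shape of the critical surfaces. With the single-scale premise of LRT, it
lowers the order of the asymmetry from $\alpha_W^3$ to at most
$\alpha_W^4\ln(1/\alpha_W)$.

Two things remain open. We have not found the value, or even the sign, of $\Eff$ in
the full theory, and the bound (\ref{bound}) is proved only in the model of
Section IV. Equation (\ref{eff}) reduces this problem to measuring one correlator
with \CP\ violation switched off. Also, like (\ref{LRT}), our result omits the
action of ${\cal O}$ through fluctuations of $\phi^2$ about the wall profile, which
at first order in $b$ is a separate, additive contribution.

We close with the comparison to experiment. Taking $s=45\,T^3$ and
$\Delta\phi^2=v^2/2$, as in Ref.~\cite{LRT}, equation (\ref{main}) becomes
\be
\frac{n_B}{s}\simeq9\times10^{-9}\,\Eff\,b\left(\frac{5\ {\rm TeV}}{M}\right)^2\ .
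\ee
LRT showed that a limit $|d_e|<4\times10^{-27}\,e$\,cm on the electron electric
dipole moment implies $(|b|/M^2)\ln(1+M^2/m_H^2)<(3\ {\rm TeV})^{-2}$. The limit
$|d_e|<4.1\times10^{-30}\,e$\,cm \cite{JILA} raises the scale from 3 TeV to about
94 TeV, barring cancellations with other operators. For $M\ge1$ TeV the logarithm
exceeds four, and
\be
\frac{|n_B|}{s}\lesssim7\times10^{-12}\,|\Eff|\ .
\ee
The observed asymmetry would require $|\Eff|$ greater than about twelve. The
mechanism cannot safely be excluded by assuming $f<1$, since that inequality fails
in the one-coordinate model. Within that model it is excluded by (\ref{bound})
instead, for monotonic walls of every thickness, by a factor of about seven.

\end{document}
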